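\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{KT}{Kneser's Theorem}
\newtheorem*{DH}{Dias da Silva--Hamidoune Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathsf H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\vp}{\mathsf v}
\newcommand{\h}{\mathsf h}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Graham's Conjecture for Several Zero-Sum Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group of order $n$. Extending a conjecture of Graham, Grynkiewicz showed that a sequence of $n$ terms from $G$ whose nontrivial zero-sum subsequences have only one length takes at most two values. We prove, for all $n$ larger than an absolute constant and for every $k$, that a sequence of $n$ terms with only $k$ zero-sum lengths takes at most $k+1$ values, unless it lists the elements of an elementary $2$-group. The bound is attained for every $k$. More generally, with a similar exception, a sequence of $n-\delta$ terms takes at most $k+1+\delta$ values. For every prime $p$ and every $s\leq 2\sqrt p$, we also show that the least number of zero-sum lengths of a sequence of $p$ residues modulo $p$ with $s$ values is $s^2/4+O(s)$.
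\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following result, which Graham conjectured for groups of prime order.

\begin{theorem}\label{graham}
Let $S$ be a sequence of $n$ terms from an abelian group of order $n$. If the nontrivial zero-sum subsequences of $S$ have only one length, then $S$ takes at most two values.
\end{theorem}

Erd\H{o}s and Szemer\'edi \cite{ES} proved this for large primes $n$, and Gao, Hamidoune and Wang \cite{GHW} for all cyclic groups. The general statement is due to Grynkiewicz \cite{Gr}, who also listed the sequences concerned. Guan, Yuan and Zeng \cite{GYZ} later classified the sequences of $n-1$ terms with one zero-sum length. Following a question of Girard \cite{Gi}, the longest sequences with one zero-sum length have been studied as well \cite{GHLYZ,HL}. In other directions, Girard \cite{Gi} obtained several zero-sum lengths in $p$-groups for certain sequences longer than the Davenport constant, and Pop and \c{T}urca\c{s} \cite{PT} related the number of values to the shortest zero-sum length. We know of no earlier extension of Theorem \ref{graham} to two or more lengths.

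In this paper, we give such an extension for any number of lengths. Suppose that $S$ has $n-\delta$ terms, where $\delta\geq0$, that it takes $s$ values, and that its nontrivial zero-sum subsequences have $k$ different lengths. Theorem \ref{main} states that
$$s\leq k+1+\delta$$
whenever $n\geq n_0$, apart from an explicit exception in elementary $2$-groups. For $\delta=0$, this is sharp for every $k$. The constant $n_0$ does not depend on $k$, $\delta$ or the group. It is effective but large, and we do not treat the finitely many smaller groups.

For prime order, much more is true and no threshold is needed. Theorem \ref{prime} gives $k+\delta\geq \lfloor s^2/4\rfloor-s$ for $s\leq 2\sqrt n$, and for $\delta=0$ this is within $s+1$ of the true minimum. Both theorems are stated and proved in Section 3, once the notation and tools have been set out.

\section{Notation and Preliminaries}

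Our notation is mostly that of \cite{Gr}. Throughout, $G$ is a finite abelian group, and intervals consist of integers.

\subsection{Sumsets}
For $A,B\subseteq G$, we write $A+B=\{a+b\mid a\in A,\,b\in B\}$, and $\HH(A)=\{g\in G\mid g+A=A\}$ is the stabilizer of $A$. Reduction modulo a subgroup $H$ is denoted by $\phi_H$.

\subsection{Sequences}
A sequence is an element $S=\prod_{g\in G}g^{\vp_g(S)}$ of the free abelian monoid $\Fc(G)$. It has length $|S|$, support $\supp(S)$, maximum multiplicity $\h(S)$ and sum $\sigma(S)$. If $T|S$, then $ST^{-1}$ is what remains when $T$ is deleted. Subsets of $G$ are identified with \emph{squarefree} sequences, those without a repeated term. The sequences $S-g$ and $\phi_H(S)$ are formed term by term.

\subsection{Subsequence Sums}
Let $\Sigma_r(S)=\{\sigma(T)\mid T|S,\ |T|=r\}$, and set
$$\Sigma_{\leq m}(S)=\bigcup_{r=1}^m\Sigma_r(S),\qquad \Sb(S)=\bigcup_{r\geq0}\Sigma_r(S),$$
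$$\Lambda(S)=\{r\geq 0\mid 0\in\Sigma_r(S)\},\qquad \kappa(S)=|\Lambda(S)|.$$
The trivial subsequence is counted here, so $\kappa(S)=k+1$ in the notation of the introduction. Since $\Lambda(S_1)+\Lambda(S_2)\subseteq\Lambda(S_1S_2)$, we have
$$\kappa(S_1S_2)\geq\kappa(S_1)+\kappa(S_2)-1.$$
In particular, $S$ has fewer than $\kappa(S)$ disjoint nontrivial zero-sum subsequences. As any $|G|$ terms contain such a subsequence,
\begin{equation}\label{blocks}
\kappa(S)>|S|/|G|.
\end{equation}

\subsection{Preliminary Results}
We use Kneser's Theorem in the following form (see \cite[Section 5.2]{GH}). For groups of prime order, it is the Cauchy--Davenport Theorem.

\begin{KT}
If $A_1,\ldots,A_l\subseteq G$ are nonempty and $H=\HH(\sum_i A_i)$, then $|\sum_iA_i|\geq |H|+\sum_i(|A_i+H|-|H|)$.
\end{KT}

Take for the $A_i$ the sets $\{0,x\}$, with $x$ running over the terms of a sequence $P$. For $H=\HH(\Sb(P))$, we find that
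\begin{equation}\label{outside}
\text{at most $|\Sb(P)|/|H|-1$ terms of $P$ lie outside $H$.}
\end{equation}

The next two estimates are standard \cite[Sections 5.2 and 5.3]{GH}. The first follows from the Kemperman--Scherk Theorem \cite[Proposition 2.1(i)]{Gr} on splitting $P$ into $m$ sets and adjoining $0$ to each. The second follows in the same way from its squarefree case, due to Eggleton and Erd\H{o}s \cite{EE}.

\begin{proposition}\label{scherk}
Let $P$ be a nontrivial sequence over an abelian group.

(i) If $\h(P)\leq m$ and $0\notin\Sigma_{\leq m}(P)$, then $|\Sigma_{\leq m}(P)|\geq|P|$.

(ii) If $P$ is zero-sum free, then $|\Sb(P)|\geq|P|+|\supp(P)|$.
\end{proposition}

The last result, from \cite{DH}, is needed only for Theorem \ref{prime}.

\begin{DH}
If $p$ is prime, $A\subseteq\Z/p\Z$ and $r\in[1,|A|]$, then $|\Sigma_r(A)|\geq\min\{p,\,r(|A|-r)+1\}$.
\end{DH}

\section{When Zero-Sums Have Few Lengths}

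Subsequences $R$ with $\sigma(R)=|R|g$ play a central part in \cite{Gr}. We use them through the following observation.

\begin{lemma}\label{replace}
Let $g\in G$ and $P,R\in\Fc(G)$. If $\sigma(R)=|R|g$ and $|R|\leq h$, then $\Lambda(g^{h+|R|}P)\subseteq\Lambda(g^hRP)$.
\end{lemma}

\begin{proof}
If a zero-sum subsequence uses more than $h$ terms of $g^{h+|R|}$, exchange $|R|$ of them for $R$.
\end{proof}

The next three lemmas concern subsequence sums and subgroups.

\begin{lemma}\label{complete}
For each $P\in\Fc(G)$, there are a subgroup $H$ and a subsequence $E|P$ such that $\Sb(E)=H$, $|E|\leq|H|-1$, and at most $|G/H|-1$ terms of $P$ lie outside $H$. In particular, these terms together with those of $E$ number at most $|G|-1$.
\end{lemma}

\begin{proof}
Let $H$ be minimal such that at most $|G/H|-1$ terms lie outside $H$. Let $P'$ consist of the terms in $H$, and let $H'=\HH(\Sb(P'))\leq H$. By \eqref{outside}, at most $|G/H|+|H/H'|-2\leq|G/H'|-1$ terms of $P$ lie outside $H'$. Hence $H'=H$ and $\Sb(P')=H$. To obtain $E$, go through $P'$ and keep only those terms that enlarge the set of subsequence sums.
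\end{proof}

The following is a special case of a theorem of Girard, Griffiths and Hamidoune \cite{GGH}.

\begin{lemma}\label{pairs}
If a set $F$ with $|F|\geq3$ lies in a coset of a cyclic subgroup of $G$, then $|\Sigma_2(F)|\geq|F|$.
\end{lemma}

\begin{proof}
Otherwise $\Sigma_2(F)=x+(F\setminus\{x\})$ for each $x\in F$. Then $2x\notin\Sigma_2(F)$, and $z-F=F$ for each $z\in\Sigma_2(F)$. Hence $|\HH(F)|\geq|F|-1>|F|/2$, so $F$ is a coset of $\HH(F)$. This subgroup is cyclic of order at least $3$. If $y$ generates it, then $2x=(x+y)+(x-y)\in\Sigma_2(F)$, a contradiction.
\end{proof}

\begin{lemma}\label{index}
Let $K\leq G$ be cyclic of index $q$, let $B\subseteq G\setminus\{0\}$, and let $\rho\geq|\Sb(B)\cap K|$ be an integer. Then $|B|\leq q\rho$. If $\rho\geq2$ and some $K$-coset contains more than $\rho$ elements of $B$, then $|B|\leq(q-1)\rho$.
\end{lemma}

\begin{proof}
We use induction on $q$. We may suppose that some coset $c$ contains a set $F\subseteq B$ of size $\rho+1$. Since $|B\cap K|\leq\rho-1$, we have $c\neq0$. Let $D=\phi_K(\Sb(B\setminus F))$. Then $-c\notin D$, and Lemma \ref{pairs} gives $-2c\notin D$ when $\rho\geq2$.

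Let $K_1/K=\HH(D)$ have order $q_1$ and index $j$. As $K_1/K\subseteq D$, we have $c\notin K_1/K$. Thus $D$ misses at least $e:=\min\{\rho,2\}$ cosets of $K_1/K$, and $j\geq e+1$. Moreover, $|B\cap K_1|\leq q_1\rho+q_1-2$. This was noted above for $q_1=1$, and follows by induction for $q_1\geq2$. Now \eqref{outside} gives
$$|B|\leq(\rho+1)+(j-e-1)+(q_1\rho+q_1-2).$$
For $\rho=1$, the right side is $j+2q_1-2\leq jq_1=q$. For $\rho\geq2$, it is
$$(q_1+1)\rho+(j+q_1-4)\leq(j+2q_1-3)\rho\leq(q-1)\rho.\qedhere$$
\end{proof}

We now count zero-sum lengths in two special situations.

\begin{lemma}\label{twovalues}
If $|G|=\nu$ and $P\in\Fc(G)$ has $|\supp(P)|\geq2$, then $\kappa(P)\geq\frac{3|P|}{2\nu}-4$.
\end{lemma}

\begin{proof}
Let $l=\lceil\nu/2\rceil\leq2\nu/3$. Set aside two unequal terms. From the rest, remove nontrivial zero-sum subsequences of length at most $l$ for as long as possible, say $j$ of them, leaving $P'$. By Proposition \ref{scherk}(i), $\sum_x\min\{l,\vp_x(P')\}<\nu\leq 2l$. Hence $|P'|<M+\nu$, where $M=\h(P')=\vp_x(P')$, say.

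If $M\geq\nu$, then $\ord(x)>l$, so $x$ generates $G$. One of the terms set aside is then $ix$ with $i\not\equiv1\pmod\nu$. The sequence $x^M(ix)$ has at least $\lfloor M/\nu\rfloor$ positive zero-sum lengths in each of the classes $0$ and $1-i$ modulo $\nu$. So, whatever the value of $M$,
$$\kappa(P)\geq j+2\Big\lfloor\frac M\nu\Big\rfloor+1\geq\frac{3(|P|-2-\nu-M)}{2\nu}+\frac32\Big(\frac M\nu-1\Big)+1\geq\frac{3|P|}{2\nu}-4.\qedhere$$
\end{proof}

\begin{lemma}\label{generator}
Let $G=\langle g\rangle$ have order $n>2t^3$, where $t\geq1$. Let $S=g^{n-t}T$, where $g\notin\supp(T)$ and $|T|=t-\delta$ with $\delta\geq0$. Then $|\supp(S)|\leq\kappa(S)+\delta$.
\end{lemma}

\begin{proof}
Identify $G$ with $\Z/n\Z$ and $g$ with $1$, and represent the terms of $T$ in $[2,n]$. A subsequence $I|T$ with integer sum $x\in[t,n]$ yields the zero-sum length $|I|+n-x$.

Suppose first that some term lies in $[t,n-t^2]$. Moving upwards through the terms in steps of size at most $t-2$, we reach a term $b\in[t,n-t]$ such that no term lies in $[b+1,b+t-2]$. For $a\in\supp(T)$, take $I=a$ if $a\geq t$, and $I=ab$ (two terms) if $a<t$. The resulting lengths, $n+1-a$ and $n+1-(a+b-1)$ respectively, are positive and distinct. So $\kappa(S)\geq|\supp(S)|$.

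Otherwise $T=T_+T_-$, where the terms of $T_+$ lie in $[2,t-1]$ and those of $T_-$ have representatives in $[1-t^2,0]$. Put $t_\pm=|T_\pm|$, $s_\pm=|\supp(T_\pm)|$ and $\tau=\max\{1,t_-\}$. Each $I|T_-$ yields the zero-sum length $\sum(1-a)\leq t^3$, the sum being over the terms $a$ of $I$. By Proposition \ref{scherk}(ii), at least $\tau+s_-$ lengths arise in this way. It remains to find $d:=s_++1-\tau-\delta$ more, and we may assume $d\geq1$.

Let $a_1<\cdots<a_{s_+}$ be the values of $T_+$. The sum of $T_+$ is at least $2t_+\geq t_++\tau+\delta\geq t$. If $i\in[1,d-1]$, then $t_+\geq2$, and the sum of $T_+a_i^{-1}$ is at least
$$2(t_+-1)+(s_+-i)\geq t_++\tau+\delta\geq t.$$
These $d$ subsequences have sums less than $t^2$, so they yield $d$ distinct lengths greater than $n-t^2>t^3$.
\end{proof}

The last lemma deals with large supports. Its proof uses the translation method of Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Ol}.

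\begin{lemma}\label{growth}
Let $\lambda\geq1$ and $0<\eps\leq\frac12$. If $A\subseteq G$ and $s=|A|$ is sufficiently large in terms of $\lambda$ and $\eps$, then there are $A_0\subseteq A$ and $m\in[1,|A_0|]$, with $|A_0|\leq\eps s$, such that either

(i) $|\Sigma_m(A_0)|\geq\lambda s$, or

(ii) some coset $a+H$ contains $A_0$ and all but at most $\eps s$ elements of $A$, and $\Sigma_m(A_0)=ma+H$.
\end{lemma}

\begin{proof}
We first prove the lemma with (ii) replaced by a weaker statement: for some subgroup $H$, the set $\Sigma_m(A_0)$ contains an $H$-coset and $A\setminus A_0$ lies in an $H$-coset.

Put $l=\lceil8\lambda\rceil$, $\theta=\eps/(10\lambda)$ and $\eta=\theta\eps/(4l)$. Start with a set $X\subseteq A$ of size $\lceil\eps s/4\rceil$, and call its elements used. As long as $|X|<\lambda s$ and there are unused $a,a'\in A$ with $|X+\{a,a'\}|\geq|X|+\eta s$, use them and replace $X$ by $X+\{a,a'\}$. There are at most $\lambda/\eta+1$ steps. At each stage, the elements of $X$ are sums of a fixed number of distinct used elements. If we reach $|X|\geq\lambda s$, then (i) holds.

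Otherwise, let $A_1$ be the set of unused elements, so $|A_1|\geq s/2$. Let $D=A_1-A_1$ and $H=\langle D\rangle$, and let $D_l$ be the $l$-fold sumset of $D$. The function $\Delta(b)=|(X+b)\setminus X|$ is subadditive and less than $\eta s$ on $D$. So it is less than $\theta|X|$ on $D_l$. Since $\sum_{b\in G}|X\cap(X+b)|=|X|^2$, we obtain
$$|D_l|\leq2|X|<2\lambda s\leq l|D|/2.$$
By Kneser's Theorem, $D$ meets only one coset of $\HH(D_l)$. As $0\in D$, this means $D_l=H$. Summing over the $H$-cosets $c$ now gives
$$\sum_c|X\cap c|^2=\sum_{b\in H}|X\cap(X+b)|\geq(1-\theta)|X||H|.$$
Hence some $c$ has $|c\setminus X|\leq\theta|H|<\eps s/5$. For any $A_2\subseteq A_1$ of size $\lceil\eps s/4\rceil$, the pigeonhole principle shows that $X+A_2$ contains an $H$-coset. The weaker statement follows with $A_0=(A\setminus A_1)\cup A_2$.

Now choose $J$ with $2^J\geq4\lambda$. Apply the weaker form $J$ times with parameters $2\lambda$ and $\eps/J$, each time to the elements of $A$ not yet selected. If (i) fails, we obtain subgroups $H_1\geq\cdots\geq H_J$ with $s/2\leq|H_i|<\lambda s$. Therefore $H_i=H_{i+1}$ for some $i$, and the set selected in round $i+1$ satisfies (ii).
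\end{proof}

We come to the main result. Its proof has six steps. The first three concern sequences whose support is small compared with $n$, the fourth settles bounded supports, and the last two settle large supports.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $G$ be an abelian group of order $n\geq n_0$, and let $S\in\Fc(G)$ have length $n-\delta$, where $\delta\geq0$. If the nontrivial zero-sum subsequences of $S$ have exactly $k$ distinct lengths, then
$$|\supp(S)|\leq k+1+\delta,$$
except possibly when $G$ is an elementary $2$-group, $S$ is squarefree and $\delta\leq2$.
\end{theorem}

\begin{proof}
Suppose that $S$ is a counterexample. Write $A=\supp(S)$, $s=|A|$ and $\kappa=\kappa(S)$, so that
\begin{equation}\label{contra}
\kappa+\delta<s.
\end{equation}
Among the counterexamples over $G$ with this length and support, choose $S$ with $\sum_a\vp_a(S)^2$ maximal. Let $a\in A$, and let $R|SA^{-1}$ be nontrivial, with $b\neq a$ and $\vp_b(S)\leq\vp_a(S)$ for all $b\in\supp(R)$. Then
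\begin{equation}\label{reduced}
\sigma(R)\neq|R|a\quad\text{if }|R|\leq\vp_a(S).
\end{equation}
Otherwise, replacing $R$ by $a^{|R|}$ would preserve the support and increase the sum of squares, and by Lemma \ref{replace} it would not increase $\kappa$.

Let $h=\h(S)$ and $t=n-h$, and factor $S=g^hT$. Then $|T|=t-\delta\geq1$. In Steps 1--3 we assume
\begin{equation}\label{sparse}
n\geq10^{12}s.
\end{equation}

\subsection*{Step 1} We show that $t\leq n/100$. Suppose not, and let
$$S_1=\prod_{b\in A}b^{\lfloor\vp_b(S)/1000\rfloor}\quad\text{and}\quad P=SS_1^{-1}.$$
Then $S_1$ divides both $P$ and $SA^{-1}$. The sequence $S$ contains $\min\{|T|,\lfloor|S|/2\rfloor\}\geq n/100-s$ disjoint pairs of unequal terms. At most $n/1000$ of them are lost on passing to $P$, and fewer than $s$ contain a nontrivial zero-sum subsequence. So $P$ contains at least $0.009n-2s$ disjoint pairs $xy$ with $|\Sb(xy)|=4$. It also has at least $0.999n-2s$ nonzero terms. If $K_0:=\HH(\Sb(P))$ were trivial, Kneser's Theorem applied to these pairs and the remaining single terms would give $|\Sb(P)|\geq1.008n-4s>n$. Hence $K_0$ is nontrivial.

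We claim that there is a subgroup $K'\subseteq\Sb(P)$ containing all but at most $3s$ terms of $P$. This is clear if $K_0=G$, so suppose $K_0$ is proper. By \eqref{blocks}, any subgroup containing at least $n/3$ terms of $P$ has index less than $3s$. By \eqref{outside}, fewer than $|G/K_0|\leq n/2$ terms of $P$ lie outside $K_0$, and so $|G/K_0|<3s$. Lemma \ref{complete}, applied within $K_0$, gives a subgroup $K'\subseteq\Sb(P)$ that omits at most $|K_0/K'|-1<n/2$ further terms. Thus $|G/K'|<3s$ as well. The number of terms outside $K'$ is at most $|G/K_0|+|K_0/K'|-2<|G/K'|$, which proves the claim.

Choose $a\in A\cap K'$ with $\vp_a(S)$ maximal, and let $m=\vp_a(S_1)$. At least $|T|/1000-4s\geq n/10^5-5s$ terms of $S_1$ lie in $K'\setminus\{a\}$. Split them into sequences $W_1$ and $W_2$, each of length at least $n/10^6$. We have $\h(W_1)\leq m$, and \eqref{reduced} gives $0\notin\Sigma_{\leq m}(W_1-a)$. By Proposition \ref{scherk}(i), the set $X=\Sigma_m(a^mW_1)\subseteq K'$ has more than $|W_1|$ elements.

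Order $W_2$, and translate $X$ by the sums of its $|W_2|+1$ initial segments. Some $x\in K'$ lies in more than $|W_1||W_2|/n\geq s$ of these translates. Thus $x$ is the sum of subsequences of $S_1$ of more than $s$ different lengths. As $-x\in\Sb(P)$, we obtain $\kappa>s$, contrary to \eqref{contra}.

\subsection*{Step 2} We show that $t\leq8s$. Put
$$K=\langle g\rangle,\quad N=|K|,\quad q=n/N,\quad T'=T-g,\quad Y=\Sb(T')\cap K,\quad\rho=|Y|.$$
Let $B=A\setminus\{g\}$ and $W=TB^{-1}$. Then $|W|>t-2s$, and $W-g$ is zero-sum free by \eqref{reduced} and Step 1. If $I|T$ and $\sigma(I-g)=y\in K$, then adding copies of $g$ to $I$ shows that
\begin{equation}\label{lengths}
\{r\in[|I|,|I|+h]\mid rg=-y\}\subseteq\Lambda(S).
\end{equation}
Different $y$ give disjoint sets of lengths, so
\begin{equation}\label{qrho}
s>\kappa\geq\lfloor(h+1)/N\rfloor\rho\geq\lfloor0.99q\rfloor\rho,\quad\text{and hence $q\rho<2s$ if $q\geq2$.}
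\end{equation}

Suppose $q\geq2$. Then $W-g$ contains $\lfloor|W|/q\rfloor$ disjoint nontrivial subsequences with sums in $K$. Their partial sums are distinct, so $\rho>|W|/q$. Hence $|W|<2s$ and $t<4s$.

Suppose $q=1$, and identify $G$ with $\Z/n\Z$ and $g$ with $1$. Call $I|T$ \emph{completable} if $\sigma(I)\notin[1,t-1]$. Such an $I$ becomes zero-sum when at most $h$ copies of $g$ are added. Thus
\begin{equation}\label{completable}
\kappa\geq|\{\sigma(I-g)\mid I\text{ is completable}\}|.
\end{equation}
Assume $t>8s$ and put $w=\lceil t/2\rceil$, so that $|W|-w\geq2s$.

If some $V|W$ has $|V|\leq w$ and $\sigma(V)\in[t,n-t]$, take the initial segments $I_0,\ldots,I_{2s}$ of an ordering of $WV^{-1}$. For each $i$, either $I_i$ or $VI_i$ is completable, and one of these alternatives occurs more than $s$ times. Since $W-g$ is zero-sum free, \eqref{completable} gives $\kappa>s$.

If there is no such $V$, represent the terms of $W$ in $[1-t,t-1]$. By induction, every integer sum of at most $w$ of them lies in this interval. The positive terms are at least $2$, so there are fewer than $w$ of them. We can therefore choose $s\leq w$ nonpositive terms. All their initial segments are completable, and again $\kappa>s$. Hence $t\leq8s$.

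\subsection*{Step 3} We show that $q\geq2$ implies $\rho\geq2$. Suppose $q\geq2$ and $\rho=1$, and write $\phi=\phi_K$. Then no term of $T'$ lies in $K$, and each subsequence of $T'$ with sum in $K$ is zero-sum. Also, $N>n/(2s)\geq6$.

Factor $T'=UV$ with $U$ a longest zero-sum subsequence, and put $e=|V|$. Then $\phi(V)$ is zero-sum free, so $e\leq q-1$. By Lemma \ref{replace},
$$\kappa\geq\kappa(g^{n-\delta-e})\geq q+1-\lceil e/N\rceil-\delta.$$
To contradict \eqref{contra}, it is therefore enough to prove
\begin{equation}\label{goal}
|\supp(T')|\leq q-\lceil e/N\rceil.
\end{equation}
For $e=0$ this follows from Lemma \ref{index}, so let $e\geq1$.

First suppose that $\phi$ is injective on $\supp(T')$. Let $b\in\supp(U)$ satisfy $\phi(b)=\phi(\sigma(V_0))$ with $V_0|V$. Then $Ub^{-1}V_0$ is zero-sum, so $b=\sigma(V_0)$, and the maximality of $U$ forces $b\in\supp(V)$. Proposition \ref{scherk}(ii) now gives
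$$q\geq|\Sb(\phi(V))|+|\supp(U)\setminus\supp(V)|\geq e+|\supp(T')|,$$
which implies \eqref{goal}.

Otherwise, choose a $K$-coset $c$ containing the largest number $m\geq2$ of elements of $\supp(T')$, and let $x\neq x'$ be two of them. The terms in $c$ belong all to $U$ or all to $V$, since exchanging two unequal ones between $U$ and $V$ would produce a nonzero element of $Y$. Let $P=T'(xx')^{-1}$ and $D=\Sb(\phi(P))$. Since $\rho=1$, we have $-c\notin D$.

Suppose that $\HH(D)$ is trivial. As $D=\phi(\sigma(P))-D$, the set $D$ misses both $-c$ and $\phi(\sigma(P))+c$. These differ by $\phi(\sigma(V))\neq0$, so $|D|\leq q-2$. Let $V'=V(xx')^{-1}$ if the terms in $c$ belong to $V$, and $V'=V$ otherwise. Put $\mu=\max\{1,|\supp(\phi(V'))|\}$. By Kneser's Theorem and Proposition \ref{scherk}(ii),
$$|D|\geq|\Sb(\phi(V'))|+|P|-|V'|\geq|P|+\mu,$$
so $|T'|\leq q-\mu$. We also have $|\supp(V)|\leq N\mu$. Indeed, if $m\geq3$, then $\phi(V)$ and $\phi(V')$ have the same support, and if $m=2$, then $|\supp(V)|\leq2(\mu+1)$. With $w=e-|\supp(V)|$, we thus have $|\supp(T')|\leq q-\mu-w$ and $e\leq N(\mu+w)$. This proves \eqref{goal}.

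Finally, suppose that $\HH(D)=K_1/K$ has order $q_1\geq2$. Its index $j$ is at least $2$. By \eqref{outside}, at most $j-2$ terms of $P$ lie outside $K_1$. Applying Lemma \ref{index} within $K_1$, we get
$$|\supp(T')|\leq j+q_1\leq q/2+2.$$
Since $q$ is composite, $e\leq q-1$ and $N\geq6$, this yields \eqref{goal} unless $q=|\supp(T')|=4$. In that case, $x$ and $x'$ are the only terms outside $K_1$, and any two terms in $K_1$ have sum zero. Hence $T'=xx'b(-b)$ with $b\neq-b$. If $x+x'\notin K$, then $x+x'\pm b$ are two elements of $Y$. So $x+x'=0$, contrary to $e\geq1$.

\subsection*{Step 4} We show that $s$ exceeds any prescribed constant once $n_0$ is large enough. Assume that $s$ is bounded and $n$ is large. Then \eqref{sparse} holds and $t\leq8s$. Lemma \ref{generator} excludes $q=1$, so $q\geq2$ and $\rho\geq2$. By \eqref{qrho}, both $q$ and $\rho$ are bounded. We may thus assume $N>\max\{2t^3,2t\rho\}$.

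Call $y\in K$ \emph{small} if $y=ig$ with $|i|<t$. In \eqref{lengths}, each $y\in Y$ contributes at least $q-1$ lengths. The element $0$ contributes $q$, with $I$ trivial. So does each $y\in Y$ that is not small, since then all $r\in[0,n-1]$ with $rg=-y$ lie in $[t,h]$.

Let $C=A-g$ and $X_1=C\cap K$. Let $T''$ consist of the terms of $T'$ outside $K$, and let $X_2=\Sb(T'')\cap K$. Then $X_1+X_2\subseteq Y$. The subgroup $M=\HH(X_1+X_2)$ of $K$ has order at most $\rho<N/(2t)$. So an $M$-coset contains at most one small element, and at least $|M|-1$ elements of $Y$ are not small. By Kneser's Theorem, $|M|\geq|X_1|+|X_2|-\rho$. Consequently,
\begin{equation}\label{count}
s>\kappa\geq(q-1)\rho+|M|\geq(q-2)\rho+|X_1|+|X_2|.
\end{equation}
In particular, $|C\setminus\{0\}|>(q-1)\rho$. By Lemma \ref{index} and $X_1\subseteq Y$, each $K$-coset contains at most $\rho$ elements of $C$. So \eqref{count} implies
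\begin{equation}\label{full}
|C\cap c|>|X_2|\geq1\quad\text{for every nonzero }c\in G/K.
\end{equation}

If $q\geq3$, there is a nonzero $c\in G/K$ such that $-c$ is a sum of distinct nonzero elements other than $c$. (Take $c$ of order greater than $2$ if possible, and any nonzero $c$ otherwise.) As $C$ meets every coset, $X_2$ then contains a translate of $C\cap c$, contrary to \eqref{full}.

Hence $q=2$ and $\Sigma_2(C\setminus K)\subseteq X_2$. By \eqref{full} and Lemma \ref{pairs}, we have $|C\setminus K|=2$ and $X_2=\{0\}$. Any two terms of $T''$ therefore have sum zero, so $T''=x(-x)$. Now $s=|X_1|+2\leq\rho+2\leq\kappa+1$, which forces $\delta=0$.

Let $T_K$ consist of the $t-2$ terms of $T$ in $K$. It is nontrivial because $\rho\geq2$. The sequence $S'=g^{N-t+2}T_K\in\Fc(K)$ has length $N$ and takes $s-2$ values. Lemma \ref{generator} gives $\kappa(S')\geq s-2$, and Proposition \ref{scherk}(i) gives some $r\in\Lambda(S')\cap[1,N-1]$. By Lemma \ref{replace},
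$$\Lambda(S)\supseteq\Lambda(g^NS')\supseteq\{0,r\}\cup(N+\Lambda(S')).$$
Thus $\kappa\geq s$, a contradiction.

\subsection*{Step 5} From now on, $s$ is larger than a suitable absolute constant, and \eqref{sparse} need not hold. Put $\eps=10^{-3}$ and $\lambda=10^{13}$. We find a coset $a+H$, a set $A_0\subseteq A\cap(a+H)$ and an integer $m$ such that
\begin{equation}\label{coset}
|A_0|\leq\eps s,\qquad\Sigma_m(A_0)=ma+H,\qquad|A\setminus(a+H)|\leq3\eps s.
\end{equation}
Writing $\nu=|G/H|$, we also find a factorization $S=A_0ZS_2$ with
\begin{equation}\label{factor}
\sigma(Z)\in-ma+H,\qquad|Z|\leq2\eps s+\nu,
\end{equation}
such that $\phi_H(S_2)$ takes at least two values unless $A\subseteq a+H$.

If \eqref{sparse} fails, apply Lemma \ref{growth} to $A$. Since $\lambda s>n$, alternative (ii) holds, and this gives \eqref{coset}. Here $\nu<2\cdot10^{12}$. So we can let $Z$ consist of $i$ elements of $(A\setminus A_0)\cap(a+H)$, where $i\in[0,\nu-1]$ and $i\equiv-m\pmod\nu$.

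Now assume \eqref{sparse}. By Step 3 and \eqref{qrho}, we have $q\leq0.6s$. Consider the sets $E\subseteq B$ for which $K_1:=\Sb(E)+K$ is a subgroup, and choose one for which $A':=(B\cap K_1)\setminus E$ is largest. Lemma \ref{complete}, applied to $\phi_K(B)$, shows that $|A'|\geq s-q\geq0.4s$. Apply Lemma \ref{growth} to $A'$, and let $X=\Sigma_m(A_0)\subseteq K_1$.

For any $K$-coset $c\subseteq K_1$, adding the sum of a suitable subset of $E$ moves $X\cap c$ into $K$. Since $g\in K$, it follows that
\begin{equation}\label{fibre}
|X\cap c|\leq\rho.
\end{equation}
If $q\geq2$, this gives $|X|\leq q\rho<2s$. If $q=1$, then \eqref{completable} gives $|X|\leq\kappa+t<9s$. So alternative (i) is impossible. Thus $X=ma+H$, where $a+H$ contains $A_0$ and all but at most $\eps s$ elements of $A'$. In particular, $|H|\geq0.39s$.

We claim that $|B\setminus A'|\leq\eps s+4$. If $q=1$, then $A'=B$. If $q\geq2$, then \eqref{fibre} gives $|H\cap K|\leq\rho$, whence
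$$|G/(H+K)|=\frac{q|H\cap K|}{|H|}<\frac{2s}{0.39s}<6.$$
Apply Lemma \ref{complete} to $\phi_{H+K}(B\setminus A_0)$. We obtain a set $E_2\subseteq B\setminus A_0$ and a subgroup $K_2=\Sb(E_2)+H+K$ such that at most four elements of $B\setminus A_0$ lie in $E_2$ or outside $K_2$. More than four lie in $a+H$, so $a\in K_2$. Therefore $\Sb(A_0\cup E_2)+K=K_2$. Comparing $E$ with $A_0\cup E_2$ proves the claim.

The claim gives \eqref{coset} and $|E|\leq2\eps s$. If $g\in a+H$, we can take $Z=g^i$ with $i<\nu$. Otherwise, choose $E_0\subseteq E$ with $ma+\sigma(E_0)\in K$, and take $Z=E_0g^i$ with a suitable $i<\nu$. In the latter case, $S_2$ still contains both $g$ and a term from $a+H$.

\subsection*{Step 6} By \eqref{coset} and \eqref{factor}, we have
$$m+|Z|+\Lambda(\phi_H(S_2))\subseteq\Lambda(S).$$
Moreover, $|H|\geq0.997s$, and so $|S_2|\geq0.99n-\delta$. If $A\not\subseteq a+H$, then $\nu\geq2$, and Lemma \ref{twovalues} gives $\kappa+\delta\geq1.48|H|-4>s$. Hence $A\subseteq a+H$. Now \eqref{blocks} gives $s>\kappa+\delta>0.99|H|$.

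Let $\ell=|S|$. We claim that
\begin{equation}\label{allsums}
\Sigma_r(S)=ra+H\quad\text{for }r\in[3,\ell-3].
\end{equation}
Passing to complements, we may assume $r\leq\ell/2$. If $r\geq m$, add any $r-m$ terms of $SA_0^{-1}$ to $\Sigma_m(A_0)$. If $r<m$, fix any $r-3$ terms. The support $A''$ of the remaining terms has at least $0.98|H|$ elements. Given $z\in3a+H$, there are $|H|^2$ triples from $a+H$ with sum $z$. At most $0.06|H|^2$ of them have an entry outside $A''$, and at most $3|H|$ have two equal entries. So $z\in\Sigma_3(A'')$, and \eqref{allsums} follows.

Suppose that some $z\in2a+H$ is not in $\Sigma_2(S)$. At least $0.98|H|$ elements $x\in A$ have $z-x\in A$, and all of them must satisfy $2x=z$. Hence $H$ is an elementary $2$-group, $2x=z$ for every $x\in a+H$, and $S$ is squarefree. Then $n=s+\delta<2|H|$, so $H=G$ and $z=0$. Thus either $\sigma(S)=0$ or $\sigma(S)\in\Sigma_2(S)$, and $\Lambda(S)$ contains $\ell$ or $\ell-2$. Together with \eqref{allsums}, this gives $\kappa\geq\ell-3=s-3$, so $\delta\leq2$ by \eqref{contra}. This is the case excluded in the theorem. Therefore \eqref{allsums} holds for all $r\in[2,\ell-2]$.

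If $\nu\geq2$, then $\Lambda(S)$ contains every multiple of $\nu$ in $[0,\ell-2]$. There are at least $|H|-\delta\geq s-\delta$ of these, contrary to \eqref{contra}.

If $\nu=1$, then $\{0\}\cup[2,\ell-2]\subseteq\Lambda(S)$, so $\kappa+\delta\geq n-2$ and $s\geq n-1$. If $s=n$, then $1$ and $\ell-1$ also lie in $\Lambda(S)$. If $s=n-1$, then either $\sigma(S)=0$, or one of the distinct elements $0$ and $\sigma(S)$ lies in $A$. So one of $\ell$, $1$ and $\ell-1$ lies in $\Lambda(S)$. In each case $\kappa+\delta\geq s$, and this contradiction completes the proof.
\end{proof}

\subsection*{Remark} For $\delta=0$, the bound is attained for every $k\geq1$. Let $G=\langle g\rangle$ have order $n=(k+1)\nu\geq n_0$ with $\nu\geq2$, and let $H=\langle\nu g\rangle$. Take $S$ of length $n$ with support $g+H$. Altering a repeated term if necessary, we can arrange that $\sigma(S)\neq0$. Then $S$ takes $k+1$ values, and its nontrivial zero-sum lengths are among $\nu,2\nu,\ldots,k\nu$. For $k=\delta=1$, equality holds for $g^{n-3}(2g)(-g)$.

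Some exception for elementary $2$-groups is unavoidable. If $S$ lists the elements of such a group of order $n\geq8$, then neither $2$ nor $n-2$ is a zero-sum length, so $k+1<n=|\supp(S)|$.

\medskip

The examples with $\delta=0$ above depend on a proper, nontrivial subgroup. When there is none, the number of lengths grows quadratically with the support. The proof below is independent of Theorem \ref{main}. It uses the polynomial method \cite{Al}, which Girard \cite{Gi} applied to zero-sum lengths of longer sequences.

\begin{theorem}\label{prime}
Let $p$ be any prime, let $S\in\Fc(\Z/p\Z)$ have length $p-\delta$ with $\delta\geq0$, and let $m=\min\{|\supp(S)|,\lfloor2\sqrt p\rfloor\}$. Then the number $k$ of distinct lengths of nontrivial zero-sum subsequences of $S$ satisfies
$$k\geq\lfloor m^2/4\rfloor-m-\delta.$$
On the other hand, for each $s\in[2,p]$, there is a sequence of length $p$ with $s$ values and $k\leq\lfloor s^2/4\rfloor+1$.
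\end{theorem}

\begin{proof}
Put $\gamma=\lfloor m^2/4\rfloor-m$. We may assume $m\geq5$, as otherwise $\gamma\leq0$. Deleting a zero term lowers $k$ by at least one and raises $\delta$ by one, so we may also assume $\vp_0(S)\leq1$. Choose $A\subseteq\supp(S)$ of size $m$, containing $0$ if $0\in\supp(S)$. Since $m^2<4p$, the Dias da Silva--Hamidoune Theorem gives $|\Sigma_{\lfloor m/2\rfloor}(A)|\geq|A|+\gamma+1$.

Let $U$ be a longest sequence with $A|U$ and $U|S$ such that, for some $r\geq1$, the set $X=\Sigma_r(U)$ has at least $|U|+\gamma+1$ elements. Write $P=SU^{-1}=a_1\cdots a_\ell$ and $u=p-|X|$. Then $\ell<p$, no $a_j$ is zero, and $\ell-u-1\geq\gamma-\delta$. It suffices to show that $k\geq\ell-u-1$.

Suppose that $\supp(P)$ contains a set $F$ of size $4$. Then $|\Sigma_2(F)|\geq5$. If $u\geq4$, the Cauchy--Davenport Theorem shows that $UF$ contradicts the choice of $U$. So $u\leq3$, and $X+F'=\Z/p\Z$ for any $F'\subseteq F$ of size $u+1$. Hence $r+1+j\in\Lambda(S)$ for all $j\in[0,\ell-u-1]$, which is enough.

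Now suppose $|\supp(P)|\leq3$, and let $Q=\{j\in[0,\ell]\mid\Sigma_j(P)\cap(-X)\neq\emptyset\}$. Then $k\geq|Q|$. Assume for a contradiction that $|Q|\leq\ell-u-2$. Put $\alpha=\sum_ja_jx_j$ and $\beta=\sum_jx_j$. For $i\in[u,u+2]$, the polynomial
$$\alpha^{i-u}\beta^{\ell-i-|Q|}\prod_{y\notin-X}(\alpha-y)\prod_{j\in Q}(\beta-j)$$
over $\Z/p\Z$ has degree $\ell$ and vanishes on $\{0,1\}^\ell$. Taking the alternating sum of its values on this cube shows that the coefficient of $x_1\cdots x_\ell$ is zero. This coefficient is $i!(\ell-i)!\,e_i$, where
$$f(z)=\prod_{j=1}^\ell(1+a_jz)=\sum_{i=0}^\ell e_iz^i.$$
Hence $e_u=e_{u+1}=e_{u+2}=0$.

Logarithmic differentiation gives $f'(z)\prod_{a\in\supp(P)}(1+az)=f(z)f_1(z)$ for a polynomial $f_1$ of degree at most $2$. Comparing coefficients of $z^{i-1}$ expresses $ie_i$ as a linear combination of $e_{i-1}$, $e_{i-2}$ and $e_{i-3}$. As $\ell<p$, it follows that $e_i=0$ for all $i\in[u,\ell]$. But $e_\ell$ is the product of the $a_j$, which is nonzero. This proves the lower bound.

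For the last assertion, let $c=\lceil s/2\rceil$, and take the residues $1,\ldots,s$ together with $p-s$ further copies of $c$. A subsequence of length $r$ has sum $rc+j$, where $j$ lies in a fixed interval of $1+\sum_{i=1}^s|i-c|=\lfloor s^2/4\rfloor+1$ integers. Each $j$ allows only one $r\in[1,p]$ with $rc+j\equiv0\pmod p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Combinatorial Nullstellensatz, \emph{Combin. Probab. Comput.} 8 (1999), 7--29.

\bibitem{DH} J. A. Dias da Silva and Y. O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, \emph{Bull. London Math. Soc.} 26 (1994), 140--146.

\bibitem{EE} R. B. Eggleton and P. Erd\H{o}s, Two combinatorial problems in group theory, \emph{Acta Arith.} 21 (1972), 111--116.

\bibitem{EH} P. Erd\H{o}s and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.

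\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi, On a problem of Graham, \emph{Publ. Math. Debrecen} 23 (1976), 123--127.

\bibitem{GHW} W. Gao, Y. O. Hamidoune and G. Wang, Distinct length modular zero-sum subsequences: a proof of Graham's conjecture, \emph{J. Number Theory} 130 (2010), 1425--1431.

\bibitem{GHLYZ} W. Gao, S. Hong, X. Li, Q. Yin and P. Zhao, Long sequences having no two nonempty zero-sum subsequences of distinct lengths, \emph{Acta Arith.} 196 (2020), 329--347.

\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Gi} B. Girard, On the existence of zero-sum subsequences of distinct lengths, \emph{Rocky Mountain J. Math.} 42 (2012); arXiv:0903.3458.

\bibitem{GGH} B. Girard, S. Griffiths and Y. O. Hamidoune, $k$-sums in abelian groups, \emph{Combin. Probab. Comput.} 21 (2012), 582--596.

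\bibitem{Gr} D. J. Grynkiewicz, Note on a conjecture of Graham, \emph{European J. Combin.} 32 (2011); arXiv:0903.3200.

\bibitem{GYZ} H. Guan, P. Yuan and X. Zeng, A generalization of Graham's conjecture, \emph{Electron. J. Combin.} 22(4) (2015), P4.7.

\bibitem{HL} W. Hui and X. Li, The structure of sequences with zero-sum subsequences of the same length on finite abelian groups of rank two, arXiv:2510.14215.

\bibitem{Ol} J. E. Olson, Sums of sets of group elements, \emph{Acta Arith.} 28 (1975), 147--156.

\bibitem{PT} C. Pop and G. C. \c{T}urca\c{s}, Support-sensitive bounds for shortest zero-sum subsequences, arXiv:2505.04187.

\end{thebibliography}

\end{document}
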